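\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\ps}[1]{\widehat{#1^+}}
\newcommand{\pmo}[1]{\widehat{#1^*}}
\title{The maximal subgroups of free profinite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the maximal subgroups of free profinite monoids, which answers
a question of Zalesskii. They are exactly the projective profinite groups.
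On a finite alphabet they are the countably based ones, and each of these is
the Sch\"utzenberger group of a minimal shift on two letters. The groups
obtained from linearly recurrent shifts are exactly the finitely generated
projective groups. In particular, every free pro-$p$ group of finite rank
is obtained from such a shift. We also show that, inside a strong orbit
equivalence class, the only further constraint on the group is its
abelianization.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the groups contained in free profinite monoids
and with their relation to symbolic dynamics. Rhodes and Steinberg proved
that the closed subgroups of these monoids are the projective profinite
groups~\cite{RS}. Zalesskii asked which projective groups occur as
\emph{maximal} subgroups, and in particular whether a free pro-$p$ group can
occur (see~\cite{AC13,GO}).

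Our main result is that all of them occur, and that two letters suffice
when the group is countably based (Theorem~\ref{thRealization}, which we
call the Realization Theorem).

The maximal subgroups computed so far come mostly from shift spaces. Almeida
attached to each uniformly recurrent set $S$, or equivalently to each
minimal shift, a maximal subgroup $G(S)$ called its Sch\"utzenberger
group~\cite{A}. He showed that it is free for Arnoux--Rauzy sets and gave
a first example where it is not free. It is free for every uniformly
recurrent tree set~\cite{AC16}, as a consequence of the Return Theorem
of~\cite{Tree}. For primitive substitutions, presentations are given
in~\cite{AC13}. The free profinite group of countable rank is obtained from
the minimal ideal~\cite{St} and from every nonperiodic irreducible sofic
shift~\cite{CS}. The closest result on Zalesskii's question that we know of
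is a negative one. Goulet-Ouellet proved that the group of a primitive
substitution is never pro-$p$ and never perfect~\cite{GO}.

These obstructions disappear in the slightly larger class of linearly
recurrent sets. We prove that every finitely generated projective group is
the group of such a set (Theorem~\ref{thLR}, the Linear Recurrence
Theorem). We also find all the groups which occur in a given strong orbit
equivalence class (Theorem~\ref{thSOE}, the Orbit Equivalence Theorem).
Table~\ref{table} summarizes the results.

\begin{table}[hbt]
\centering
\begin{tabular}{|l|l|}\hline
Origin of the group & Projective groups obtained\\ \hline
free profinite monoids & all\\ \hline
free profinite monoids of finite rank & countably based\\ \hline
uniformly recurrent sets & countably based\\ \hline
those with dimension group $K$ & countably based, $G^{\ab}\cong\Hom(K,\Zh)$\\ \hline
those of linear complexity & finitely generated\\ \hline
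linearly recurrent sets & finitely generated\\ \hline
\end{tabular}
\caption{The maximal subgroups obtained in each class.}\label{table}
\end{table}

All our groups are intersections of the images of longer and longer products
of morphisms. This way of producing subgroups goes back to Almeida~\cite{A}
for the powers of one morphism. It was extended to sequences of morphisms by
Almeida, Costa and Goulet-Ouellet~\cite{ACG1,ACG2}. We combine it with the
following observation. The conditions which make the intersection a maximal
subgroup bear on the free monoid, and they leave the morphisms entirely
arbitrary on any given finite quotient of the free group. On the other hand,
these finite quotients are enough to determine the subgroup.

Section~\ref{secPrelim} contains the definitions and the known results that
we use. In Section~\ref{secAdmissible}, we define admissible morphisms,
compute the maximal subgroup given by a sequence of them
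(Theorem~\ref{thLimit}) and construct admissible morphisms with prescribed
finite quotients (Proposition~\ref{propPrescribed}). The three main theorems
are proved in Sections~\ref{secRealization}, \ref{secLR} and~\ref{secSOE}.

\section{Preliminaries}\label{secPrelim}

We collect here what is needed on words, profinite monoids and profinite
groups. General references are~\cite{ACKP} for monoids and~\cite{RZ} for
groups. Morphisms between profinite objects are always continuous, and
generation is meant in the topological sense.

\subsection{Words}

Let $A$ be a finite alphabet. An infinite set $S\subset A^*$ containing the
factors of its elements is \emph{uniformly recurrent} if each $u\in S$ is a
factor of all long enough words of $S$. These sets are the languages of the
minimal shifts. Such a set is \emph{periodic} if it consists of the factors
of the powers of one word. It is \emph{linearly recurrent} if, for some
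constant $C$, each nonempty $u\in S$ is a factor of all words of $S$ of
length at least $C|u|$. Its \emph{complexity} is $p_n=\Card(S\cap A^n)$.
Linear recurrence implies $p_n=O(n)$.

The \emph{Parikh vector} of a word $w$ is the vector $\ab(w)\in\Z^A$ which
counts its letters. The \emph{incidence matrix} of a morphism
$\sigma:B^+\to A^+$ is the linear map $\Z^B\to\Z^A$ which sends $b$ to
$\ab(\sigma(b))$.

\subsection{Free profinite monoids}

Let $X$ be a nonempty profinite space, for instance a finite alphabet. Its
points are called letters. We write $\ps X$, $\pmo X$ and $F(X)$ for the
free profinite semigroup, monoid and group on $X$. The semigroup $X^+$ is
dense in $\ps X$, and $\pmo X$ is obtained from $\ps X$ by adding an
identity. The canonical morphism $\pi_X:\ps X\to F(X)$ is onto. A morphism
$\ps Y\to\ps X$ induces a morphism $F(Y)\to F(X)$, for which we use the same
symbol. For $s\in\ps X$, the idempotent $\lim s^{n!}$ is written $s^\omega$.
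It depends continuously on $s$. If $s$ lies in a subgroup, then $s^\omega$
is the identity of this subgroup.

A set $L\subset X^+$ is \emph{recognizable} if $L=X^+\cap U$ for a clopen
set $U\subset\ps X$. Then $U$ is the closure $\overline L$ of $L$. Thus
disjoint recognizable sets have disjoint closures. The recognizable sets
are the inverse images of the rational languages under the morphisms
$X^+\to A^+$ induced by continuous maps from $X$ to finite alphabets $A$.
They are therefore closed under Boolean operations, product and
$L\mapsto L^+$.

A subsemigroup $T$ of $X^+$ is \emph{pure} if $w^n\in T$, with $w\in X^+$
and $n\ge1$, implies $w\in T$.

\begin{lemma}\label{lemPure}
Let $T$ be a pure recognizable subsemigroup of $X^+$ and let $s\in\ps X$.
If $s^\omega\in\overline T$, then $s\in\overline T$.
\end{lemma}
\begin{proof}
Since $\overline T$ is open, we have $s^n\in\overline T$ for some $n\ge1$.
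The set of all $t$ such that $t^n\in\overline T$ is an open neighborhood of
$s$, and every word in it belongs to $T$ by purity. As the words are dense,
$s\in\overline T$.
\end{proof}

We use two standard properties of Green's relations in a finite semigroup
$M$. First, if $s,t$ are $\mathcal J$-equivalent and $s\in tM^1$ (resp.\
$s\in M^1t$), then they are $\mathcal R$-equivalent (resp.\
$\mathcal L$-equivalent). Second, an $\mathcal H$-class which contains the
product of two of its elements is a group.

Let $S\subset A^*$ be uniformly recurrent. The elements of
$\pmo A\setminus A^*$ whose finite factors all lie in $S$ form a regular
$\mathcal J$-class $J(S)$ (see~\cite{A,ACKP}). The maximal subgroups
contained in $J(S)$ are isomorphic as profinite groups. Any one of them is
called the \emph{Sch\"utzenberger group} $G(S)$.

Let $\Gamma_n$ be the Rauzy graph with vertices $S\cap A^{2n}$ and edges
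$S\cap A^{2n+1}$, each edge going from its prefix to its suffix. Deleting
the first and last letters defines a graph morphism
$\Gamma_{n+1}\to\Gamma_n$. We take as base points the central factors of a
fixed point $x$ of the shift space. The following is the main result
of~\cite{AC16}. We need it only for the necessity of the conditions in
Theorems~\ref{thLR} and~\ref{thSOE}.

\begin{theorem}\label{thRauzy}
The group $G(S)$ is isomorphic to the inverse limit of the profinite
completions of the fundamental groups of the graphs $\Gamma_n$.
\end{theorem}

\subsection{Profinite groups}

A profinite group $G$ is \emph{projective} if, for every surjective morphism
$P\to P'$ of profinite groups, every morphism $G\to P'$ lifts to a morphism
$G\to P$. It is \emph{countably based} if it has a countable base of open
sets. Free profinite, free pro-$p$, free pronilpotent and free prosolvable
groups are projective. The next result is from~\cite{RS}.

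\begin{theorem}\label{thRS}
Every closed subgroup of a free profinite monoid is projective.
\end{theorem}

The connecting maps of our inverse sequences need not be onto. If
$P=\varprojlim P_n$ is such a limit of profinite groups, the image of $P$ in
$P_n$ is the intersection of the images of the $P_m$ for $m\ge n$. Every
morphism from $P$ to a finite group factors through some $P_n$, and
$P^{\ab}=\varprojlim P_n^{\ab}$.

For a finitely generated profinite group $P$, let $N_k(P)$ be the
intersection of its open normal subgroups of index at most $k$. It is open,
and $P=\varprojlim_k P/N_k(P)$. Every morphism $P\to P'$ sends $N_k(P)$ into
$N_k(P')$. This gives a simple analogue of Brown's approximation theorem for
inverse limits of compact spaces~\cite{Br}.

\begin{lemma}\label{lemDiagonal}
Let $f_n:P_{n+1}\to P_n$ be morphisms of finitely generated profinite groups
and let $(k_n)$ be an increasing sequence of positive integers. Then
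\[
\varprojlim P_n\cong\varprojlim P_n/N_{k_n}(P_n).
\]
In particular, the limit is unchanged, up to isomorphism, if each $f_n$ is
replaced by a morphism which agrees with it modulo $N_{k_n}(P_n)$.
\end{lemma}
\begin{proof}
The groups $P_n/N_k(P_n)$ form an inverse system indexed by the pairs
$(n,k)$. Taking the limit first in $k$ shows that its limit is
$\varprojlim P_n$. The pairs $(n,k_n)$ are cofinal, which gives the
isomorphism. The connecting maps on the right-hand side depend only on the
$f_n$ modulo $N_{k_n}(P_n)$.
\end{proof}

Finally, we use Gasch\"utz's lemma (see~\cite{RZ}). If $H\to H'$ is a
surjective morphism of finite groups and $H$ can be generated by $r$
elements, then every generating $r$-tuple of $H'$ lifts to a generating
$r$-tuple of $H$.

\section{Admissible morphisms}\label{secAdmissible}

We now describe sequences of morphisms which define a maximal subgroup, and
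we show that such morphisms exist in abundance.

\subsection{The Limit Theorem}

Let $X,Y$ be nonempty profinite spaces. A morphism $\sigma:\ps Y\to\ps X$ is
\emph{admissible} if
\begin{enumerate}
\item[(a)] it is injective,
\item[(b)] $s^\omega\in\im\sigma$ implies $s\in\im\sigma$, for all
$s\in\ps X$,
\item[(c)] there are $x',x''\in X$ such that $\sigma(y)\in x'\pmo Xx''$ for
all $y\in Y$,
\item[(d)] every $x\in X$ is a factor of $\sigma(y)$ for all $y\in Y$.
\end{enumerate}
Conditions (a) and (b) together are preserved by composition. Indeed, if
$s^\omega\in\im(\sigma\tau)$, then $s=\sigma(t)$ for some $t$. We have
$t^\omega\in\im\tau$ since $\sigma$ is injective, and so $t\in\im\tau$.

Given morphisms $\sigma_n:\ps{X_{n+1}}\to\ps{X_n}$, we set
$\sigma_{[0,n)}=\sigma_0\sigma_1\cdots\sigma_{n-1}$. When the alphabets are
finite and letters are sent to words, the set $I$ below is the profinite
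image studied in~\cite{ACG1}, and the use of conditions such as (a)--(d) to
make it a maximal subgroup is due to the authors of that paper. We give a
full proof, since we also need infinite alphabets and images which are not
words. We refer to the result as the Limit Theorem.

\begin{theorem}\label{thLimit}
Let $\sigma_n:\ps{X_{n+1}}\to\ps{X_n}$, for $n\ge0$, be admissible
morphisms. Then $I=\bigcap_n\im\sigma_{[0,n)}$ is a maximal subgroup of
$\pmo{X_0}$, and
\[
I\cong\varprojlim\,(F(X_n),\sigma_n).
\]
\end{theorem}
\begin{proof}
By compactness, $I$ is a nonempty closed subsemigroup. Let $\varphi$ be a
morphism from $\ps{X_0}$ to a finite semigroup $M$ and set
$\varphi_n=\varphi\sigma_{[0,n)}$. We first show that, for large $n$, the
image of $\varphi_n$ is contained in a subgroup of $M$.

Let $E_n$ be the ideal of $M$ generated by $\varphi_n(X_n)$. By (d), we have
\[
E_{n+1}\subset M^1\varphi_n(x)M^1\subset E_n\qquad(x\in X_n).
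\]
The sequence $(E_n)$ is constant from some index $n_0$ on. Hence all the
$\varphi_n(x)$, for $n\ge n_0$ and $x\in X_n$, lie in one
$\mathcal J$-class $J$.

Let $n>n_0$ and let $x',x''$ be the letters given by (c) for
$\sigma_{n-1}$. Each $\varphi_n(y)$ with $y\in X_n$ is
$\mathcal R$-equivalent to $\varphi_{n-1}(x')$ and $\mathcal L$-equivalent
to $\varphi_{n-1}(x'')$. So $\varphi_n(X_n)$ is contained in one
$\mathcal H$-class $H_n$. Take $z\in X_{n+1}$. By (c) and density,
$\varphi_{n+1}(z)=\varphi_n(w)$ for a word $w$ of length at least $2$. Let
$y,y'$ be its first two letters. The product $\varphi_n(y)\varphi_n(y')$ has
a factor in $J$ and is a factor of an element of $J$. It is thus in $J$, and
consequently in $H_n$. Therefore $H_n$ is a group, and it contains the image
of $\varphi_n$.

It follows that $\varphi(I)$ is a subsemigroup of a finite group, hence a
group. As this holds for every $\varphi$, the semigroup $I$ is a profinite
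group.

Let $s$ belong to the maximal subgroup containing $I$. Then $s^\omega$ is
the identity of $I$. Since each $\sigma_{[0,n)}$ satisfies (b), we obtain
$s\in I$. Thus $I$ is maximal.

By (a), $I$ is isomorphic to $\varprojlim\ps{X_n}$. The morphisms
$\pi_{X_n}$ induce a morphism $\pi:I\to\varprojlim F(X_n)$, which is onto by
compactness. Let $s\ne t$ be elements of $I$, and choose $\varphi$ with
$\varphi(s)\ne\varphi(t)$. Write $s=\sigma_{[0,n)}(s_n)$ and
$t=\sigma_{[0,n)}(t_n)$. For $n>n_0$, the morphism $\varphi_n$ takes its
values in a finite group, so it factors through $\pi_{X_n}$. Since it
separates $s_n$ and $t_n$, we have $\pi(s)\ne\pi(t)$. Hence $\pi$ is an
isomorphism.
\end{proof}

\subsection{Admissible substitutions}

Let $A,B$ be finite alphabets with at least two letters. A morphism
$\sigma:B^+\to A^+$ is a \emph{pure encoding} if it is injective and
$\sigma(B^+)$ is pure. A product of pure encodings is a pure encoding. An
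\emph{admissible substitution} is a pure encoding such that the words
$\sigma(b)$ all have the same first letter, all have the same last letter,
and each contain every letter of $A$. If $\sigma$ is an admissible
substitution and $\tau$ is a pure encoding, then $\sigma\tau$ is an
admissible substitution.

The \emph{language} of a sequence of substitutions
$\sigma_n:A_{n+1}^+\to A_n^+$ is the set of factors of the words
$\sigma_{[0,n)}(a)$, for $n\ge0$ and $a\in A_n$. In the next statement, the
assertions on recurrence are well known (see~\cite{Du}), and the injectivity
argument is that of~\cite{MSW}.

\begin{proposition}\label{propLanguage}
The language $S$ of a sequence of admissible substitutions
$\sigma_n:A_{n+1}^+\to A_n^+$ is uniformly recurrent and not periodic, and
\[
G(S)\cong\varprojlim\,(F(A_n),\sigma_n).
\]
If the lengths $|\sigma_n(a)|$ are bounded, then $S$ is linearly recurrent.
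\end{proposition}
\begin{proof}
Let $\ell_n$ and $\ell'_n$ be the least and greatest lengths of the words
$\sigma_{[0,n)}(a)$. We have $\ell_n\ge2^n$ and $\ell'_n\le\ell_{n+1}$. Let
$u\in S$ be nonempty and let $n$ be least with $|u|\le\ell_n$. Then $u$ is a
factor of $\sigma_{[0,n)}(ab)$, where $ab$ is a factor of length $2$ of a
word of $\sigma_n(A_{n+1}^+)$. Either $ab$ occurs in the image of a letter,
or it is the common last letter followed by the common first letter. In both
cases it occurs in $\sigma_n\sigma_{n+1}(d)$ for every $d\in A_{n+2}$. So
$u$ occurs in every $\sigma_{[0,n+2)}(d)$, and therefore in every word of
$S$ of length $2\ell'_{n+2}$. This proves uniform recurrence.

Assume that all the lengths $|\sigma_m(a)|$ are at most $C$. If $n\ge2$,
then $\ell'_{n+2}\le C^4\ell'_{n-2}\le C^4\ell_{n-1}<C^4|u|$. If $n\le1$,
then $\ell'_{n+2}\le C^3$. Thus $S$ is linearly recurrent.

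Suppose that $S$ consists of the factors of the powers of a primitive word
$w$. For large $n$, the words $\sigma_{[0,n)}(a)$ have a common prefix $w'$
of length $|w|$, and $\sigma_{[0,n)}(a)w'\in S$. They are then all powers of
$w'$, which contradicts the injectivity of $\sigma_{[0,n)}$.

It remains to compute $G(S)$. The continuous extension of an admissible
substitution $\sigma:B^+\to A^+$ is an admissible morphism. Indeed, (c) and
(d) are clear, and (b) follows from Lemma~\ref{lemPure}. Two distinct
elements of $\ps B$ lie in the closures of two disjoint rational languages.
The images of these languages are rational and disjoint, so they have
disjoint closures. This gives (a).

Theorem~\ref{thLimit} therefore applies. Choose letters $a_n\in A_n$. A
cluster point of the words $\sigma_{[0,n)}(a_n)$ belongs to $I$. It is not a
word and its finite factors are in $S$. So $I$ is a maximal subgroup
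contained in $J(S)$.
\end{proof}

\begin{example}\label{exBlocks}
Let $A=\{a,b\}$. A morphism which sends the letters of an alphabet $B$ to
distinct words of $a^+b^+$ is an admissible substitution, since a product of
such words is cut exactly at the occurrences of $ba$. For instance,
$a\mapsto ab$, $b\mapsto abb$ is admissible. It is an automorphism of
$F(A)$, so the corresponding constant sequence has the group $F(A)$.
\end{example}

The next example already gives a free pro-$p$ group.

\begin{example}\label{exZp}
Let $p$ be a prime and let $u\in\Zh=\prod_q\Z_q$ have coordinate $1$ at $p$
and $0$ elsewhere. For $n\ge1$, choose a positive integer $u_n\equiv u$
modulo $n!$ and set
\[
\sigma_n(a)=a^{u_n}b^{n!},\qquad\sigma_n(b)=a^{n!}b^{2\cdot n!}.
\]
These substitutions are admissible by Example~\ref{exBlocks}. Modulo
$N_n(F(A))$, the morphism $\sigma_n$ agrees with the idempotent endomorphism
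$a\mapsto a^u$, $b\mapsto1$. The inverse limit of a constant idempotent
sequence is isomorphic to the image of the idempotent. By
Lemma~\ref{lemDiagonal}, the language of $(\sigma_n)_{n\ge1}$ has
Sch\"utzenberger group $\Z_p$. With $u=0$ one obtains the trivial group.
\end{example}

\subsection{Prescribed finite quotients}

Let $\eta:F(A)\to Q$ be a morphism onto a finite group. It induces a
morphism $\eta^{\ab}:\Zh^A\to Q^{\ab}$. A pair $(v,q)\in\Z^A\times Q$ is
\emph{compatible} if $\eta^{\ab}(v)$ is the class of $q$ in $Q^{\ab}$. This
depends only on $q$ and on $v$ modulo $\Card(Q)$. In particular, each $q$ is
compatible with vectors having arbitrarily large entries.

A substitution $\sigma:B^+\to A^+$ is \emph{marked} if the words $\sigma(b)$
are distinct and have a common nonempty prefix which occurs in a product
$\sigma(b_1)\cdots\sigma(b_k)$ only at the beginnings of the $k$ factors.

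\begin{proposition}\label{propPrescribed}
Let $A,B$ be finite alphabets with at least two letters and let
$\eta:F(A)\to Q$ be a morphism onto a finite group. There is an integer $L$
with the following property. For every family $(v_b,q_b)_{b\in B}$ of
compatible pairs such that all entries of the $v_b$ are at least $L$, there
is a marked admissible substitution $\sigma:B^+\to A^+$ with
\[
\ab(\sigma(b))=v_b\quad\text{and}\quad\eta(\sigma(b))=q_b\qquad(b\in B).
\]
\end{proposition}
\begin{proof}
Set $e=\Card(Q)$. Since $\eta(A^*)=Q$, each commutator of $Q$ is the image
of a word of the form $xyx^{e-1}y^{e-1}$, whose Parikh vector is $0$ modulo
$e$. Let $(v,q)$ be compatible. Take a word with Parikh vector $v$ modulo
$e$ and multiply it by suitable words of this form. We obtain a word $u$
such that $\eta(u)=q$ and $\ab(u)\equiv v$ modulo $e$. There are finitely
many pairs $(v\bmod e,q)$, so we can require $|u|\le C$ for an integer $C$
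depending only on $\eta$.

Identify $B$ with $\{1,\ldots,\Card(B)\}$ and let $u_b$ be such a word for
$(v_b,q_b)$. Fix distinct letters $a,c\in A$ and an order on $A$. Set
\[
m=(a^ec^e)^{C+2}a^e,\qquad y_b=a^eu_b\prod_{x\in A}x^{e\,n_{b,x}},\qquad
\sigma(b)=m\,c^{e(b+1)}\,y_b\,c^{2e}.
\]
Then $\eta(\sigma(b))=q_b$. The part of $\sigma(b)$ outside the product over
$x$ has Parikh vector $v_b$ modulo $e$, and its length is bounded in terms
of $\eta$ and $\Card(B)$. Hence, if $L$ is large enough, there are positive
integers $n_{b,x}$ such that $\ab(\sigma(b))=v_b$.

The words $\sigma(b)$ begin with $a$, end with $c$ and contain every letter.
They are distinguished by the length of the run of $c$ which follows $m$.
Consider an occurrence of $m$ in a product of these words. Since $m$ begins
and ends with $a$ and has no factor $c^{2e}$, this occurrence meets none of
the factors $c^{e(b+1)}$, $c^{2e}$ displayed in the definition of $\sigma$.
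It does not lie in a word $y_b$, because $y_b$ has at most $C+2$ runs of $a$
while $m$ has $C+3$. So it is one of the displayed prefixes. Thus $\sigma$
is marked, and consequently injective.

Finally, assume that $w^n\in\sigma(B^+)$. The word $w^{2n}$ is in
$\sigma(B^+)$, and its prefix $w$ is followed by $w^n$, hence by $m$. So
$w\in\sigma(B^+)$, and $\sigma(B^+)$ is pure.
\end{proof}

\section{Maximal subgroups}\label{secRealization}

This section contains the answer to Zalesskii's question. We state it first,
and then treat separately finite and infinite alphabets.

\subsection{The Realization Theorem}

\begin{theorem}\label{thRealization}
A profinite group $G$ is isomorphic to a maximal subgroup of the free
profinite monoid on some profinite space if and only if it is projective.
Moreover, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $G$ is isomorphic to a maximal subgroup of $\pmo A$ for a
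finite alphabet $A$.
\item[\rm(ii)] $G$ is projective and countably based.
\item[\rm(iii)] $G\cong G(S)$ for a nonperiodic uniformly recurrent set $S$
on two letters.
\end{enumerate}
\end{theorem}

\begin{corollary}
Every free pro-$p$ group is isomorphic to a maximal subgroup of a free
profinite monoid. Two letters suffice if its rank is finite or countable.
\end{corollary}

Maximal subgroups are closed, so they are projective by
Theorem~\ref{thRS}. For finite $A$, the monoid $\pmo A$ is compact and
metrizable. Thus (i) implies (ii). Clearly (iii) implies (i). Two
constructions remain to be given.

\subsection{Proof for finite alphabets}\label{secFinite}

We prove that (ii) implies (iii). Let $(O_n)_{n\ge0}$ be a sequence of open
normal subgroups of $G$ with trivial intersection. We construct by induction
open normal subgroups $U_n$ of $G$, finite alphabets $A_n$ with at least two
letters, and morphisms
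\[
G\xrightarrow{\ \beta_n\ }F_n\xrightarrow{\ \alpha_n\ }G/U_n,
\qquad F_n=F(A_n),
\]
such that $\alpha_n\beta_n$ is the canonical projection. We start with
$U_0=G$, $A_0=\{0,1\}$ and any $\beta_0$. The passage from $n$ to $n+1$ has
three steps.

\paragraph{Step 1.}
Choose an integer $k_n\ge[G:U_n]$, larger than $k_{n-1}$ if $n\ge1$. Let
$\eta_n$ be the projection of $F_n$ onto the finite group
$Q_n=F_n/N_{k_n}(F_n)$. Set
\[
U_{n+1}=U_n\cap O_n\cap\ker(\eta_n\beta_n).
\]
Then $\alpha_n$ and $\eta_n\beta_n$ induce morphisms
\[
G/U_{n+1}\xrightarrow{\ \bar\beta_n\ }Q_n
\xrightarrow{\ \bar\alpha_n\ }G/U_n,
\]
whose product is the canonical projection.

\paragraph{Step 2.}
Choose an alphabet $A_{n+1}$ and a surjective morphism
$\alpha_{n+1}:F_{n+1}\to G/U_{n+1}$. Since $G$ is projective, the projection
$G\to G/U_{n+1}$ lifts to a morphism $\beta_{n+1}:G\to F_{n+1}$.

\paragraph{Step 3.}
By Proposition~\ref{propPrescribed}, there is a marked admissible
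substitution $\sigma_n:A_{n+1}^+\to A_n^+$ such that
\begin{equation}\label{eqStep}
\eta_n\sigma_n(b)=\bar\beta_n\alpha_{n+1}(b)\qquad(b\in A_{n+1}).
\end{equation}

\medskip
We have now built an inverse sequence
\[
G/U_0\xleftarrow{\ \bar\alpha_0\ }Q_0\xleftarrow{\ \bar\beta_0\ }G/U_1
\xleftarrow{\ \bar\alpha_1\ }Q_1\xleftarrow{\ \bar\beta_1\ }\cdots
\]
Its limit, computed along the terms $G/U_n$, is $G$. By~\eqref{eqStep}, the
map $\bar\beta_n\bar\alpha_{n+1}:Q_{n+1}\to Q_n$ is the one induced by
$\sigma_n$. By Lemma~\ref{lemDiagonal}, the limit computed along the terms
$Q_n$ is thus $\varprojlim(F_n,\sigma_n)$.
Proposition~\ref{propLanguage} shows that the language of $(\sigma_n)$
satisfies (iii).\qed

\subsection{Proof for arbitrary projective groups}

Let $G$ be any projective profinite group. A sequence of finite quotients no
longer suffices to describe it. We use instead a single admissible morphism,
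which does not send letters to words.

Let $Y$ be the space $G$ with an added isolated point $c$, and let $X$ be
$Y$ with a further isolated point $\sharp$. We identify $\ps Y$ with the
closure of $Y^+$ in $\ps X$. Let $\alpha:F(X)\to G$ be the morphism which is
the identity on the letters in $G$ and sends $c$ and $\sharp$ to $1$.

Let $e$ be an idempotent of the minimal ideal of $\ps Y$. Then $H=e\ps Ye$
is a profinite group, and every letter of $Y$ is a factor of every element
of $H$. The morphism $\alpha\pi_X$ maps $H$ onto $G$. By projectivity, there
is a morphism $\gamma:G\to H$ such that $\alpha\pi_X\gamma$ is the identity.
This is the usual embedding of $G$ as a closed subgroup (see~\cite{RS}).

Fix a letter $d\in G$. Set $t_y=y^\omega$ for $y\in Y$ and
$t_\sharp=(cd)^\omega$. Define an endomorphism $\sigma$ of $\ps X$ by the
continuous map
\[
\sigma(x)=\sharp^\omega\,t_x\,\gamma(\alpha(x))\,c^\omega\qquad(x\in X).
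\]
Idempotents are trivial in $F(X)$, so $\sigma$ induces on $F(X)$ the
endomorphism $\pi_X\gamma\alpha$. The latter is idempotent and its image is
isomorphic to $G$. Hence $\varprojlim(F(X),\sigma)\cong G$. By
Theorem~\ref{thLimit}, it is enough to show that $\sigma$ is admissible.

Conditions (c) and (d) are clear. For the other two, consider the
recognizable set $B=\sharp^+Y^+$. We have $\sigma(X)\subset\overline B$. A
word of $B^+$ has a unique factorization into words of $B$, obtained by
cutting it wherever a letter of $Y$ is followed by $\sharp$. It follows that
$L^+$ is pure for every $L\subset B$.

Let us prove (a). The map $\sigma$ is injective on $X$. Indeed, once
$\sharp$ is erased, $\sigma(x)$ begins with $xx$ if $x\in Y$ and with $cd$
if $x=\sharp$. Let $s\ne t$ be elements of $\ps X$, and let $\psi$ be a
morphism to a finite semigroup $M$ which separates them. The compact sets
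$\sigma(X\cap\psi^{-1}(m))$, for $m\in M$, are pairwise disjoint. So there
are pairwise disjoint recognizable sets $L_m\subset B$ with
$\sigma(X\cap\psi^{-1}(m))\subset\overline{L_m}$. Set
\[
W_m=\bigcup L_{m_1}L_{m_2}\cdots L_{m_k},
\]
the union being over all nonempty sequences of elements of $M$ with product
$m$. The set $W_m$ is obtained by substituting recognizable sets for the
letters of a rational language, so it is recognizable. The sets $W_m$ are
pairwise disjoint by unique factorization. We have
$\sigma(w)\in\overline{W_{\psi(w)}}$ for all words $w$, and by continuity
for all $w\in\ps X$. Thus $\sigma(s)\ne\sigma(t)$.

Let us prove (b). Assume that $s^\omega\in\im\sigma$. Let $\varphi$ be a
morphism from $\ps X$ to a finite semigroup and set
$L=B\cap\varphi^{-1}(\varphi\sigma(X))$. Then $\sigma(X)\subset\overline L$,
so that $\im\sigma\subset\overline{L^+}$. Lemma~\ref{lemPure} gives
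$s\in\overline{L^+}$, whence
$\varphi(s)\in\varphi(L^+)\subset\varphi(\im\sigma)$. Since $\varphi$ is
arbitrary and $\im\sigma$ is closed, $s\in\im\sigma$. This completes the
proof of Theorem~\ref{thRealization}.\qed

\section{Linearly recurrent sets}\label{secLR}

The substitutions of Section~\ref{secFinite} have unbounded lengths. We show
here that finitely many substitutions suffice when the group is finitely
generated.

\subsection{The Linear Recurrence Theorem}

\begin{theorem}\label{thLR}
The following conditions are equivalent for a profinite group $G$.
\begin{enumerate}
\item[\rm(i)] $G\cong G(S)$ for a uniformly recurrent set $S$ with
$\liminf p_n/n<\infty$.
\item[\rm(ii)] $G$ is projective and finitely generated.
\item[\rm(iii)] $G\cong G(S)$ for a nonperiodic linearly recurrent set $S$
on two letters.
\end{enumerate}
\end{theorem}

The proof gives a constant of linear recurrence which depends only on the
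number of generators of $G$. The following example shows that `linearly
recurrent set' cannot be replaced by `language of a primitive substitution'.

\begin{example}
A free pro-$p$ group of finite rank satisfies (ii). So does the universal
Frattini cover of the alternating group of degree $5$, which is infinite and
perfect. Both groups are therefore obtained from linearly recurrent sets.
By~\cite{GO}, neither is obtained from a primitive substitution.
\end{example}

\subsection{Proof of the Linear Recurrence Theorem}

Let $r\ge2$, let $A=\{a_1,\ldots,a_r,b_1,\ldots,b_r\}$ and set $F=F(A)$. Let
$F'$ be the closed subgroup generated by the $a_i$. The monoid $\End(F)$ is
profinite, being the inverse limit of the finite monoids $\End(F/N_k(F))$.
Its topology is that of pointwise convergence on $A$.

\begin{lemma}\label{lemFinite}
There is a finite set $\Sigma$ of admissible substitutions $A^+\to A^+$ such
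that the closed subsemigroup $T$ of $\End(F)$ generated by $\Sigma$ contains
every endomorphism $\varepsilon$ with $\varepsilon(a_i)\in F'$ and
$\varepsilon(b_i)=1$ for all $i$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ consist of the permutations of $A$ and of the morphisms
$y\mapsto xy$ and $y\mapsto yx$, for distinct $x,y\in A$, the other letters
being fixed. These are automorphisms of the discrete free group on $A$. They
are pure encodings. For example, the image of $y\mapsto xy$ consists of the
words in which each $y$ is immediately preceded by $x$, and this property
passes from $w^n$ to $w$. By Nielsen's theorem, $\mathcal E$ generates the
automorphism group of the free group. Indeed, the inversion of a letter is
obtained from a transposition and the moves
\[
(x,y)\to(xy,y)\to(xy,x^{-1})\to(y,x^{-1}).
\]

For $x\in A$, let $L_x$ (resp.\ $R_x$) fix $x$ and send each other letter
$y$ to $xy$ (resp.\ $yx$). Write $A=\{x_1,\ldots,x_{2r}\}$ and set
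\[
\theta=L_{x_1}L_{x_2}\cdots L_{x_{2r}}R_{x_1}.
\]
It is a product of elements of $\mathcal E$. The words $\theta(y)$ begin
with $x_1$ and contain every letter. They have the same last letter because
the words $R_{x_1}(y)$ do. So $\theta$ is an admissible substitution.

Fix three distinct letters $a,b,c\in A$ and define $\rho$ by
\[
\rho(a)=ab,\qquad\rho(b)=ab^2,\qquad\rho(c)=ab^3,
\]
the other letters being fixed. It is a pure encoding, since a product of
images of letters is cut exactly before the letters other than $b$. We take
\[
\Sigma=\{\theta,\theta\rho\}\cup\{\theta f\mid f\in\mathcal E\}.
\]
All its elements are admissible substitutions.

Since $\theta$ is an automorphism, $\theta^{-1}=\lim\theta^{n!-1}$ is in
$T$. Thus $T$ contains $\rho$ and $\mathcal E$. By the same argument it
contains the inverses of the elements of $\mathcal E$, and so all
automorphisms of the discrete free group. One of them is
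\[
\tau(a)=ab^{-1}a,\qquad\tau(b)=a^{-1}b,\qquad\tau(c)=b^{-1}ab^{-1}c,
\]
the other letters being fixed. A direct computation gives $\rho\tau(a)=a$,
$\rho\tau(b)=b$ and $\rho\tau(c)=1$. Conjugating by permutations and taking
products, we find that $T$ contains the endomorphisms $\kappa_a$ and
$\kappa_b$ which erase respectively all the $a_i$ and all the $b_i$.

Let $w_1,\ldots,w_r$ be elements of the discrete free group on the $a_i$.
Let $\nu$ exchange each $a_i$ with $b_i$, and let $\mu$ be the automorphism
$a_i\mapsto a_i\nu(w_i)$, $b_i\mapsto b_i$. Then $\nu\kappa_a\mu\kappa_b$
belongs to $T$, and it sends $a_i$ to $w_i$ and $b_i$ to $1$. The discrete
free group on the $a_i$ is dense in $F'$ and $T$ is closed, so the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thLR}]
It is clear that (iii) implies (i).

Assume (i). The group $G$ is projective by Theorem~\ref{thRS}. The integers
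$p_{n+1}-p_n$ are nonnegative, so $p_{2n+1}-p_{2n}$ does not tend to
infinity. Hence there is an $r$ such that the fundamental group of
$\Gamma_n$, which has rank $p_{2n+1}-p_{2n}+1$, has rank at most $r$ for
infinitely many $n$. By Theorem~\ref{thRauzy}, each finite quotient of $G$
is a quotient of one of these groups. So all finite quotients of $G$, and
therefore $G$ itself, can be generated by $r$ elements. This proves (ii).

Assume (ii), and let $G$ be generated by $r\ge2$ elements. Choose a
surjective morphism $\alpha:F'\to G$ and, by projectivity, a morphism
$\beta:G\to F'$ such that $\alpha\beta$ is the identity. Set
$\varepsilon(a_i)=\beta\alpha(a_i)$ and $\varepsilon(b_i)=1$. Then
$\varepsilon$ is an idempotent endomorphism of $F$ with image
$\beta(G)\cong G$.

By Lemma~\ref{lemFinite}, there is for each $n\ge1$ a nonempty product
$\psi_n$ of elements of $\Sigma$ which agrees with $\varepsilon$ modulo
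$N_n(F)$. By Lemma~\ref{lemDiagonal},
\[
\varprojlim\,(F,\psi_n)\cong\varprojlim\,(F,\varepsilon)\cong G.
\]
Let $\sigma_1,\sigma_2,\ldots\in\Sigma$ be the successive factors of
$\psi_1\psi_2\cdots$. Let $\sigma_0:A^+\to\{0,1\}^+$ send the $i$th letter
of $A$ to $01^i$. It is admissible by Example~\ref{exBlocks}. An inverse
limit is not changed by inserting intermediate terms or by adding a first
term. Since the $\sigma_n$ range over a finite set,
Proposition~\ref{propLanguage} shows that the language of
$(\sigma_n)_{n\ge0}$ satisfies (iii).
\end{proof}

\section{Strong orbit equivalence}\label{secSOE}

In this last section, we compare the Sch\"utzenberger group with the
dimension group. Choosing the order of the letters in a substitution with a
given matrix is a classical way of moving inside a strong orbit equivalence
class. It was used by Boyle and Handelman to change the entropy~\cite{BH}.

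\subsection{Dimension groups}

Let $(Z,T)$ be a minimal homeomorphism of a Cantor space. Its
\emph{dimension group} $K^0(Z,T)$ is the quotient of $C(Z,\Z)$ by the
subgroup of the functions $f\circ T-f$. It is ordered by the classes of the
nonnegative functions, and its unit is the class of the constant $1$. We use
the following three facts, for which~\cite{DP} is a general reference.

\begin{enumerate}
\item[(D1)] Two minimal Cantor systems are strong orbit equivalent if and
only if their dimension groups are isomorphic as ordered groups with
unit~\cite{GPS}.
\item[(D2)] There are finite sets $V_0,V_1,\ldots$, with $\Card(V_0)=1$, and
integer matrices $M_m:\Z^{V_{m+1}}\to\Z^{V_m}$ with all entries at least
$2$, such that $K^0(Z,T)$ is the direct limit of the ordered groups
$\Z^{V_m}$ under the transposed matrices. The unit is the image of
$1\in\Z^{V_0}$~\cite{HPS}.
\item[(D3)] The dimension group of the shift defined by a sequence of marked
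admissible substitutions $\sigma_n:A_{n+1}^+\to A_n^+$ is the direct limit
of the ordered groups $\Z^{A_n}$ under the transposed incidence matrices.
The unit is the image of $(1,\ldots,1)\in\Z^{A_0}$.
\end{enumerate}
The last fact is the usual description of the dimension group for a
primitive, proper and recognizable sequence of substitutions.
Recognizability holds here because the substitutions are marked.

\subsection{The Orbit Equivalence Theorem}

For a discrete abelian group $K$, we give $\Hom(K,\Zh)$ the topology of
pointwise convergence.

\begin{theorem}\label{thSOE}
Let $(Z,T)$ be a minimal Cantor system with dimension group $K$. A profinite
group $G$ is the Sch\"utzenberger group of a minimal shift strong orbit
equivalent to $(Z,T)$ if and only if it is projective, countably based and
\[
G^{\ab}\cong\Hom(K,\Zh).
\]
The shift can then be chosen on two letters.
\end{theorem}

\begin{example}
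The Fibonacci shift has dimension group $\Z^2$, and its Sch\"utzenberger
group is the free profinite group of rank $2$. Its strong orbit equivalence
class also contains a shift whose group is the free pronilpotent group of
rank $2$, and one whose group is the free prosolvable group of rank $2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thSOE}]
Let $S$ be the language of a minimal shift with dimension group $K$. A
continuous integer function on the shift depends on finitely many
coordinates. Hence $K$ is the direct limit of the groups
$H^1(\Gamma_n,\Z)$. By Theorem~\ref{thRauzy},
\[
G(S)^{\ab}\cong\varprojlim H_1(\Gamma_n,\Zh)
\cong\varprojlim\Hom(H^1(\Gamma_n,\Z),\Zh)\cong\Hom(K,\Zh).
\]
With (D1) and Theorem~\ref{thRealization}, this shows that the conditions
are necessary.

For the converse, take $V_m$ and $M_m$ as in (D2), and set
$M_{[m,m')}=M_m\cdots M_{m'-1}$. We have
$G^{\ab}\cong\varprojlim(\Zh^{V_m},M_m)$. Let $\iota_m:G\to\Zh^{V_m}$ be the
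resulting morphisms.

We follow the construction of Section~\ref{secFinite}, with special choices
in Steps~2 and~3. We write $\ab:F_n\to\Zh^{A_n}$ for the abelianization. We
construct in addition integers $m_0<m'_0<m_1<m'_1<\cdots$ and nonnegative
integer matrices
\[
\Z^{V_{m_n}}\xleftarrow{\ D_n\ }\Z^{A_n}\xleftarrow{\ E_n\ }\Z^{V_{m'_n}},
\]
where $E_n$ has positive entries, such that
\begin{equation}\label{eqInvariant}
D_nE_n=M_{[m_n,m'_n)},\qquad\ab\circ\beta_n=E_n\iota_{m'_n},
\end{equation}
and such that the incidence matrix of $\sigma_n$ is
$E_nM_{[m'_n,m_{n+1})}D_{n+1}$.

To start, set $m_0=0$, $m'_0=1$ and $D_0=(1\ \ 1)$. Obtain $E_0$ by writing
each entry of $M_0$ as a sum of two positive integers. Let $\beta_0$ be a
lift of $E_0\iota_1$ to $F_0$.

Assume that the data of index $n$ are given, and perform Step~1. Set
$H=G/U_{n+1}$ and let $h:G\to H^{\ab}$ be the projection. There are
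$m>m'_n$ and a morphism $f:\Zh^{V_m}\to H^{\ab}$ such that $h=f\iota_m$. We
claim that they can be chosen so that
\begin{equation}\label{eqCompatible}
\bar\beta_n^{\ab}f=\eta_n^{\ab}E_nM_{[m'_n,m)}.
\end{equation}
Indeed, by~\eqref{eqInvariant}, both sides composed with $\iota_m$ give the
morphism $G\to Q_n^{\ab}$ induced by $\eta_n\beta_n$. So they agree on an
open subgroup containing $\iota_m(G)$. By compactness, this subgroup
contains the image of $M_{[m,m'')}$ for some $m''>m$. It suffices to replace
$f$ by $fM_{[m,m'')}$ and $m$ by $m''$.

Set $m_{n+1}=m$, $t=\max(2,\Card(H))$ and
$A_{n+1}=V_m\times\{1,\ldots,t\}$. Let $L\ge1$ be given by
Proposition~\ref{propPrescribed} for $\eta_n$ and the alphabets
$A_n,A_{n+1}$. Define
\[
D_{n+1}(v,j)=(L+j)\,v\qquad(v\in V_m,\ 1\le j\le t).
\]
Every large enough integer is a combination of $L+1,\ldots,L+t$ with
positive integer coefficients, and the entries of $M_{[m,m')}$ tend to
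infinity with $m'$. So there are $m'_{n+1}>m$ and a positive matrix
$E_{n+1}$ such that $D_{n+1}E_{n+1}=M_{[m,m'_{n+1})}$.

We now perform Step~2. We have
\begin{equation}\label{eqh}
h=fD_{n+1}E_{n+1}\iota_{m'_{n+1}},
\end{equation}
so $fD_{n+1}$ is onto. Since $\Card(A_{n+1})\ge\Card(H)$, Gasch\"utz's lemma
gives a surjective morphism $\alpha_{n+1}:F_{n+1}\to H$ with
$\alpha_{n+1}^{\ab}=fD_{n+1}$. Consider the profinite group
\[
P=\{(g,v)\in H\times\Zh^{A_{n+1}}\mid g\,[H,H]=fD_{n+1}(v)\}.
\]
The morphism $(\alpha_{n+1},\ab):F_{n+1}\to P$ is onto, because $\ab$ is
onto and $\alpha_{n+1}$ maps its kernel onto $[H,H]$. By~\eqref{eqh}, the
morphism $g\mapsto(gU_{n+1},E_{n+1}\iota_{m'_{n+1}}(g))$ sends $G$ into $P$.
We let $\beta_{n+1}:G\to F_{n+1}$ be a lift of it. Then
$\alpha_{n+1}\beta_{n+1}$ is the projection and~\eqref{eqInvariant} holds
for $n+1$.

For Step~3, set
\[
v_b=E_nM_{[m'_n,m)}D_{n+1}(b),\qquad q_b=\bar\beta_n\alpha_{n+1}(b)
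\qquad(b\in A_{n+1}).
\]
The entries of $v_b$ are at least $L$, and $(v_b,q_b)$ is compatible
by~\eqref{eqCompatible}. Proposition~\ref{propPrescribed} gives a marked
admissible substitution $\sigma_n$ which satisfies~\eqref{eqStep} and has
the required incidence matrix. This completes the induction.

Let $S$ be the language of $(\sigma_n)$. As in Section~\ref{secFinite},
$G(S)\cong G$. The sequences of matrices in (D2) and (D3) are both obtained,
up to telescoping, from
\[
\Z^{V_{m_0}}\xleftarrow{D_0}\Z^{A_0}\xleftarrow{E_0}\Z^{V_{m'_0}}
\longleftarrow\Z^{V_{m_1}}\xleftarrow{D_1}\Z^{A_1}\xleftarrow{E_1}\cdots
\]
Their transposes therefore have the same ordered direct limit. The units
agree because $D_0=(1\ \ 1)$. By (D1), the shift with language $S$ is strong
orbit equivalent to $(Z,T)$.
\end{proof}

\end{document}
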